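\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newdefinition{defi}{Definition}
\newdefinition{asum}{Assumption}
\newdefinition{rem}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\mathcal{A}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\boldsymbol{\psi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}
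\title{The Helmholtz problem in slowly varying waveguides: well-posedness at all frequencies and optimal decoupling of the modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the Helmholtz source problem with Neumann conditions in a planar waveguide whose width varies at a small rate $\eta$. If the width is non-constant and either is monotone or decreases and then increases, we prove that the problem is well posed at every frequency, under a smallness condition on $\eta$ that does not depend on the frequency. For monotone widths, the modes decouple along the whole waveguide with a weighted error $\cO(\eta^{2/3})$. This bound is uniform on compact ranges of frequencies, cut-off frequencies and degenerate resonances included, and its exponent is optimal. For simple resonances the error is $\cO(\eta)$, and the field is described by Airy functions. For arbitrary widths, the error is $\cO(\eta)$ outside a set of frequencies of small measure. These results extend and correct a theorem of Bonnetier, Niclas, Seppecher and Vial.
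\end{abstract}
\end{frontmatter}

\section{Introduction}

We consider time-harmonic waves in the waveguide
\[
\Omega:=\{(x,y)\in\R^2\ |\ 0<y<h(x)\}.
\]
The width $h$ is Lipschitz, takes its values in a fixed interval $[h_{\min},h_{\max}]\subset(0,\infty)$, and is constant near $+\infty$ and near $-\infty$. Given a frequency $k>0$ and sources $f\in L^2(\Omega)$, $b\in L^2(\partial\Omega)$ with bounded supports, we look for a weak solution $u\in H^1_{\rm loc}(\overline\Omega)$ of
\begin{equation}\label{H}\tag{$\cH$}
\Delta u+k^2u=-f\ \text{ in }\Omega,\qquad \partial_\nu u=b\ \text{ on }\partial\Omega,\qquad u\text{ is outgoing}.
\end{equation}
When $h$ varies slowly, the transverse modes are expected to propagate independently. The delicate frequencies are the locally resonant ones, for which $k=n\pi/h(x^\star)$ for some mode $n$ and some point $x^\star$.

\subsection{Scientific context}

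The closest work is that of Bonnetier, Niclas, Seppecher and Vial \cite{BNSV}. They consider an increasing width satisfying Assumption~\ref{a1} below, simple resonant points, and a frequency that stays away from the cut-off frequencies of the two ends. Their Theorem~1 states that \eqref{H} is well posed for small $\eta$, and that an explicit sum of exponential and Airy modes approximates $u$ up to $\cO(\eta)$ in a window $|x|<r$. The constants depend on $r$ and blow up at the cut-off frequencies. Non-monotone widths are discussed there by a matching argument. The theorem is the basis of the reconstruction method of \cite{NS}. Related adiabatic reductions, with Dirichlet conditions, appear in \cite{LT}, and in \cite{BGW} for random waveguides with turning points.

For Dirichlet conditions, uniqueness in waveguides that widen towards infinity follows from identities of Rellich--Morawetz type: see Christiansen and Datchev \cite{CD}. As they point out, this does not carry over to Neumann conditions, for which trapped modes exist in star-shaped geometries \cite{DP}. Trapped modes can also be created by arbitrarily small deformations of a Neumann wall \cite{CNR}.

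We improve on \cite{BNSV} in three ways.
\begin{itemize}
\item Theorem~\ref{th1} gives well-posedness at \emph{every} frequency, with a single threshold $\eta_0$ and no condition on the resonant points. It covers compressed waveguides as well as monotone ones. For monotone widths and a compact range of frequencies, a small slope is enough: nothing is required of $h''$ or of the length of $\supp h'$.
\item Theorem~\ref{th2} controls the decoupling error along the whole waveguide. It allows corners, plateaus, multiple resonant points and cut-off frequencies, and its exponent $2/3$ is optimal. The Airy approximation follows in Corollary~\ref{cor}.
\item Theorem~\ref{th3} gives the rate $\eta$ for most frequencies, with no condition on the shape.
\end{itemize}
Section~\ref{corrections} shows that the error estimate of \cite{BNSV} does not hold as stated near a resonant point. A normalizing factor is missing, and the constant must depend on a lower bound for $h'(x^\star)$. We therefore use no result of \cite{BNSV}, although the decoupled equations and the Airy kernels are taken from there.

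Several of our tools are classical: multipliers as in \cite{CD}, weighted energies as in \cite{Da}, Agmon estimates, the Liouville--Green and Langer transformations \cite{Ol}, a change of unknown of Harris--Lutz type \cite{HL}, and a local wavelength in the spirit of Otelbaev and of Fefferman and Phong. For Theorem~\ref{th3} we borrow a weak $L^1$ resolvent bound, and the way to apply it, from the theory of random operators \cite{AENSS}.

\subsection{Outline of the paper}

Section~2 derives the coupled mode equations. Section~3 states and proves Theorems~\ref{th1} and~\ref{th2}. Section~4 treats general widths. Section~5 contains the examples on optimality and the comparison with \cite{BNSV}. The Airy approximation is proved in the appendix.

\subsection{Notations}

For $a\in\R$, we set $\Omega(a)=\Omega\cap\{|x-a|<1\}$ and $\Sigma(a)=\partial\Omega\cap\{|x-a|<1\}$. The norm of $L^2(\R)$ is $\|\cdot\|$. The Airy functions of the first and second kind are $\Ai$ and $\Bi$.

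Except in Theorem~\ref{th1}(i) and Lemma~\ref{fred}, the frequency belongs to $[1/K,K]$ for a fixed $K>1$. The positive constants $c$, $C$, $\eta_0$ depend only on $h_{\min}$, $h_{\max}$, $K$, and on the parameters $R$, $\delta$ of the assumptions in force. We write $A\simeq B$ for $cA\le B\le CA$. Functions of bounded variation are taken right-continuous.

\section{Modal decomposition and coupled equations in a varying waveguide}

Let $e_0=1$ and $e_n(t)=\sqrt2\cos(n\pi t)$ for $n\ge1$. The functions $\varphi_n(x,y)=h(x)^{-1/2}e_n(y/h(x))$ form an orthonormal basis of each section. We set
\begin{gather*}
u_n=\int_0^hu\varphi_n\,\dd y,\qquad p_n=\int_0^h\partial_xu\,\varphi_n\,\dd y,\qquad q_n=k^2-\frac{n^2\pi^2}{h^2},\qquad\gamma=\frac{h'}h,\\
g_n=\int_0^hf\varphi_n\,\dd y+(b\varphi_n)|_{y=0}+\sqrt{1+h'^2}\,(b\varphi_n)|_{y=h}.
\end{gather*}

\begin{defi}
The local wavenumber is $k_n=\sqrt{q_n}\in[0,\infty)\cup i(0,\infty)$. The zeros of $q_n$ are the resonant points of the mode $n$. The field $u$ is outgoing if $u_n'=\pm ik_nu_n$ near $\pm\infty$ for every $n$.
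\end{defi}

Bold letters denote sequences, and $|\bu|_s^2=\sum(1+n^2)^s|u_n|^2$. We put $z_n=(u_n,p_n)$, $|z|^2=|\bu|_1^2+|\bp|_0^2$ and $|\bg|=|\bg|_{-1}$. For $|h'|\le C$ we have
\[
\|u\|_{H^1(\Omega(a))}^2\simeq\int_{a-1}^{a+1}|z|^2,\qquad\|\bg\|\le C\big(\|f\|_{L^2(\Omega)}+\|b\|_{L^2(\partial\Omega)}\big).
\]
Let $B_{nm}=-\int_0^1(\frac12e_m+te_m')e_n\,\dd t$. Then $|B\bu|_0\le C|\bu|_1$, and $B_{nn}=-1$ for $n\ge1$. The chain rule gives $\bp=\bu'+\gamma B\bu$, so the weak form of \eqref{H} is
\begin{equation}\label{weak}
\int_\R\Big(\bp\cdot\overline{(\bt'+\gamma B\bt)}-\sum_nq_nu_n\overline{\psi_n}\Big)=\int_\R\bg\cdot\overline{\bt}
\end{equation}
for compactly supported $\bt$ with $|\bt|_1,|\bt'|_0\in L^2$. In particular,
\begin{equation}\label{system}
u_n'=p_n-\gamma(B\bu)_n,\qquad p_n'=-q_nu_n+\gamma(B^T\bp)_n-g_n.
\end{equation}

\begin{lem}\label{fred}
If $u=0$ is the only solution of \eqref{H} for $f=b=0$, then \eqref{H} has a unique solution for all sources. Any solution with $f=b=0$ satisfies, near $\pm\infty$ and for all $n$,
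\begin{equation}\label{ends}
|p_n|^2+q_n|u_n|^2=0,\qquad \pm p_n\overline{u_n}\le0,
\end{equation}
and its real and imaginary parts are also solutions.
\end{lem}
\begin{proof}
Truncate $\Omega$ at $x=\pm L$ with $L$ large, and impose $u_n'=\pm ik_nu_n$ there. The resulting form on $H^1$ is coercive up to a compact term, so the Fredholm alternative applies. If $f=b=0$, testing with $u$ and taking the imaginary part gives $\sum_{n,\pm}\re k_n(\pm L)|u_n(\pm L)|^2=0$. Hence $p_n=\mp|k_n|u_n$ near $\pm\infty$, with $u_n=0$ if $q_n>0$ there. The remaining claims follow.
\end{proof}

Dropping $\gamma$ in \eqref{system} leads to the decoupled problems
\begin{equation}\label{Hn}\tag{$\cH_n'$}
v_n''+q_nv_n=-g_n\ \text{ in }\R,\qquad v_n\text{ is outgoing}.
\end{equation}
Let $\psi_\pm$ solve $\psi''+q_n\psi=0$, with $\psi_\pm=e^{\pm ik_nx}$ near $\pm\infty$, and let $W_n=\psi_-'\psi_+-\psi_-\psi_+'$. If $W_n\ne0$, the Green function of \eqref{Hn} is
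\[
G_n(x,s)=\psi_-(x_<)\psi_+(x_>)/W_n,\qquad x_<=\min(x,s),\quad x_>=\max(x,s).
\]

\begin{defi}
When no $W_n$ vanishes, the adiabatic approximation of $u$ is
\begin{equation}\label{uad}
u^\ad(x,y)=\sum_nv_n(x)\varphi_n(x,y),\qquad v_n(x)=\int_\R G_n(x,s)g_n(s)\,\dd s.
\end{equation}
We write $z^\ad=(\bv,\bv')$.
\end{defi}

Fix $M$ such that $n^2\pi^2/h_{\max}^2\ge2K^2+8$ for $n>M$. For these modes $-q_n\ge4+cn^2$, and $W_n\neq0$. The superscripts $\flat$ and $\sharp$ denote the parts $n\le M$ and $n>M$ of a sequence.

\begin{lem}\label{high}
Let $|h'|\le\eta\le\eta_0$ and let $\phi$ be a $1$-Lipschitz function. Every solution of \eqref{H} satisfies
\[
\|e^\phi z^{\ad,\sharp}\|\le C\|e^\phi\bg\|,\qquad\|e^\phi(z^\sharp-z^{\ad,\sharp})\|\le C\|e^\phi\gamma z^\flat\|+C\eta\|e^\phi\bg\|.
\]
\end{lem}
\begin{proof}
Let $\bd=\bu^\sharp-\bv^\sharp$. For $\bt=\bt^\sharp$, \eqref{weak} gives
\[
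\int\Big(\bd'\cdot\overline{\bt'}+\sum_n|q_n|d_n\overline{\psi_n}\Big)=-\int\gamma\big(B\bu\cdot\overline{\bt'}+\bp\cdot\overline{B\bt}\big).
\]
The high modes decay at least like $e^{-2|x|}$, so we may take $\bt=e^{2\phi}\bd$. The real part of the left side is then at least $c\int e^{2\phi}(|\bd'|_0^2+|\bd|_1^2)$. Since $\bp=\bu'+\gamma B\bu$, we obtain $\|e^\phi(z^\sharp-z^{\ad,\sharp})\|\le C\|e^\phi\gamma z\|$. The same computation for $\bv^\sharp$ gives the first estimate. The second follows on writing $z=z^\flat+z^{\ad,\sharp}+(z^\sharp-z^{\ad,\sharp})$ and absorbing the last term.
\end{proof}

\section{The Helmholtz equation in increasing or compressed waveguides}

The first assumption is that of \cite{BNSV}, with $W^{2,\infty}$ in place of $\mathcal C^2$.

\begin{asum}\label{a1}
$h\in W^{2,\infty}(\R)$, $|h'|\le\eta$, $|h''|\le\eta^2$ and $\supp h'\subset[-R/\eta,R/\eta]$.
\end{asum}

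The second one is weaker. It allows corners and does not restrict the length of $\supp h'$.

\begin{asum}\label{a2}
$|h'|\le\eta$, and $h'$ has bounded variation with $\int|\dd h'|\le2R\eta$.
\end{asum}

Since $\int h'^2=-\int h\,\dd h'$, Assumption~\ref{a2} implies
\begin{equation}\label{tv}
\int\gamma^2\dd x+\int|\dd\gamma|\le C\eta.
\end{equation}
The third assumption describes simple resonances. We use it only to get better rates and explicit formulas.

\begin{asum}\label{a3}
$h$ is nondecreasing and satisfies Assumption~\ref{a1}. For some $\delta>0$, we have $|k_n(\pm\infty)|\ge\delta$ for all $n$, and $h'\ge\delta\eta$ at every resonant point.
\end{asum}

\subsection{Sketch of proof}

For uniqueness, we use a multiplier tangent to the walls, which produces no boundary term. Where the slope is very small, its vertical component is confined to a thin layer along the top wall. The terms in $h''$ can then be absorbed at every frequency.

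For the approximation, the difficulty is that the coupling $\gamma$ in \eqref{system} is small in $L^\infty$ but not in $L^1$. A change of unknown replaces it by $\dd\gamma$ and $\gamma^2$, which are small by \eqref{tv}. We make this change only away from the resonant points, since the Green functions can be very large there. Near these points we use instead that $\gamma\,\dd x\le C\,\dd q_n$. Balancing the two regions gives the exponent $2/3$.

\subsection{Main results}

\begin{theorem}\label{th1}
Let $h$ be non-constant.
\begin{enumerate}
\item[(i)] Suppose that Assumption~\ref{a1} holds and that $(x-x_c)h'(x)\ge0$ on $\R$ for some $x_c$. There is $\eta_0>0$, depending only on $h_{\min}$, $h_{\max}$ and $R$, such that for $\eta\le\eta_0$ the problem \eqref{H} has a unique solution for every $k>0$.
\item[(ii)] Suppose only that $0\le h'\le\eta$. There is $\eta_0>0$, depending only on $h_{\min}$, $h_{\max}$ and $K$, such that for $\eta\le\eta_0$ the problem \eqref{H} has a unique solution for every $k\in[1/K,K]$.
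\end{enumerate}
\end{theorem}

\begin{rem}
Part (i) includes monotone widths. It shows that the Neumann Laplacian of these waveguides has no eigenvalue. Constant widths must be excluded, since $\cos(n\pi y/h)$ is then an outgoing solution for $k=n\pi/h$.
\end{rem}

The field is large near a resonant point, so we measure it with a weight. For $h$ non-constant and $n\le M$, let
\begin{equation}\label{weights}
\begin{gathered}
\ell_n(x)=\sup\{L>0\ |\ L^2|q_n|\le1\text{ on }[x-L,x+L]\},\qquad\kappa_n=(|q_n|+\eta^{2/3})^{1/2},\\
w_n=\kappa_n^{1/2}\ell_n,\qquad\hat w_n=\kappa_n^{1/2},\qquad w=\max_{n\le M}w_n.
\end{gathered}
\end{equation}
We shall see that $w\simeq1$ wherever no $k_n$ is small. Under Assumption~\ref{a3}, $w_n\simeq(|k_n|+\eta^{1/3})^{-1/2}$, which is the usual envelope of the modes. We set
\[
\|u\|_w=\sup_{a\in\R}\frac{\|u\|_{H^1(\Omega(a))}}{w(a)},\qquad
\|f,b\|_w^*=\sum_{j\in\mathbb Z}w(j)\big(\|f\|_{L^2(\Omega(j))}+\|b\|_{L^2(\Sigma(j))}\big).
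\]

\begin{theorem}\label{th2}
Let $h$ be nondecreasing, non-constant, and satisfy Assumption~\ref{a2} with $\eta\le\eta_0$. For every $k\in[1/K,K]$, the problems \eqref{H} and \eqref{Hn} have unique solutions, and
\begin{equation}\label{main}
\|u\|_w\le C\|f,b\|_w^*,\qquad\|u-u^\ad\|_w\le C\eta^{2/3}\|f,b\|_w^*.
\end{equation}
The exponent $2/3$ cannot be increased, even under Assumption~\ref{a1}. Under Assumption~\ref{a3},
\begin{equation}\label{simple}
\|u-u^\ad\|_w\le C\eta\,\|f,b\|_w^*.
\end{equation}
\end{theorem}

Under Assumption~\ref{a3} the Green functions can be made explicit. If the mode $n$ has no resonant point, let
\[
G_n^\app(x,s)=\frac{i}{2\sqrt{k_n(x)}\sqrt{k_n(s)}}\exp\Big(i\int_{x_<}^{x_>}k_n\Big).
\]
If it has a resonant point $x^\star$, which is then unique, let
\begin{gather*}
\xi(x)=\operatorname{sgn}(x^\star-x)\Big|\frac32\int_{x^\star}^x|k_n|\Big|^{2/3},\qquad\rho=|\xi/q_n|^{1/4},\\
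G_n^\app(x,s)=\pi\rho(x)\rho(s)\,\Ai(\xi(x_<))\,(\Bi+i\Ai)(\xi(x_>)).
\end{gather*}
Define $u^\app$ by \eqref{uad} with $G_n^\app$ in place of $G_n$.

\begin{coro}\label{cor}
Let $h$ be non-constant and satisfy Assumption~\ref{a3} with $\eta\le\eta_0$. Then $\|u-u^\app\|_w\le C\eta^{2/3}\|f,b\|_w^*$. If also $|h'''|\le R\eta^3$, then $\|u-u^\app\|_w\le C\eta\|f,b\|_w^*$.
\end{coro}

\subsection{Proof of Theorem \ref{th1}}

By Lemma~\ref{fred}, it suffices to show that a real solution $u$ with $f=b=0$ vanishes.

\begin{proof}[Proof of (i)]
The constants in this proof do not depend on $k$. The walls are $\mathcal C^{1,1}$, so $u\in H^2_{\rm loc}(\overline\Omega)$. We may assume $|x_c|\le R/\eta$, and we have $h'(x_c)=0$.

\emph{The multiplier.} Let $\lambda=\max(|\gamma|,\eta^2)$. Define $X(x)$, $X_1(x)$ and $Y(x,y)$ by
\[
X'=\eta+X_1,\quad X_1=(\lambda-\eta^2)|X|,\quad X(x_c)=0,\qquad Y=|X|\big(|h'|-\lambda(h-y)\big)_+.
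\]
Since $X$ has the sign of $x-x_c$, we have $Y(x,h)=Xh'$. Also $Y(x,0)=0$. So the Lipschitz field $V=(X,Y)$ is tangent to both walls.

We have $\int|\gamma|\le2\log(h_{\max}/h_{\min})$. By Gronwall's lemma, $|X|\le C$ and $\eta\le X'\le C\eta$ on $[-R/\eta,R/\eta]$. Moreover $|h'|\le\eta^2|x-x_c|\le\eta|X|$ and $|\lambda'|\le C\eta^2$. Let $D=\{Y>0\}$, a non-empty open subset of $\Omega$. Almost everywhere,
\begin{equation}\label{mult}
\partial_yY=(X_1+\eta^2|X|)\mathbf 1_D,\qquad|\partial_xY|+X_1|h'|+h|X_1'|\le C\eta^2|X|\mathbf 1_D.
\end{equation}
Here we used that $X_1$ and $X_1'$ vanish a.e.\ outside $\{|\gamma|>\eta^2\}$, and that $D$ contains the whole section above each point of this set.

\emph{Three identities.} Let $P$, $T$, $U$ be the integrals of $u_x^2$, $u_y^2$, $k^2u^2$ over a section. We work in $\Omega\cap\{|x|<L\}$ with $L>R/\eta$. First integrate the divergence of
\[
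2(V\cdot\nabla u)\nabla u+(k^2u^2-|\nabla u|^2)V.
\]
The flux through the walls is zero. The flux through $x=\pm L$ is $\pm X(P-T+U)$, which vanishes by \eqref{ends}. Hence
\begin{equation}\label{id1}
\int X'(P-T+U)+\iint\big[\partial_yY\,(u_y^2-u_x^2+k^2u^2)+2\partial_xY\,u_xu_y\big]=0.
\end{equation}
Next, Green's formula and \eqref{ends} give
\begin{equation}\label{id2}
\eta\int(P+T-U)\le0.
\end{equation}
Finally we test the equation with $X_1(u-m)$, where $m(x)$ is the mean of $u$ over the section. We have
\[
m'=\frac1h\int_0^hu_x\,\dd y+\gamma\,(u(x,h)-m),\qquad|u-m|\le\sqrt{hT}.
\]
It follows that $\int u_x(u_x-m')\,\dd y\ge-|h'|\sqrt{PT}$. Also $k^2\int u(u-m)\,\dd y\le U$. Therefore
\begin{equation}\label{id3}
\int\big[X_1(T-U)-(X_1|h'|+h|X_1'|)\sqrt{PT}\big]\le0.
\end{equation}

\emph{Conclusion.} Let $T_D$, $U_D$ be the integrals of $u_y^2\mathbf 1_D$, $k^2u^2\mathbf 1_D$ over a section. Adding \eqref{id1}--\eqref{id3} and using \eqref{mult}, we get
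\[
\int\big[(2\eta-C\eta^2)P+\eta^2|X|(T_D+U_D)-C\eta^2|X|\sqrt{PT_D}\big]\le0.
\]
Since $|X|\le C$ on $D$, the last term is at most $\eta^2|X|T_D+C\eta^2P$ in absolute value. For small $\eta$, we conclude that $u=0$ in $D$. By analyticity, $u=0$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $I=\int\gamma|z|^2$. For $n\le M$ let $E_n=p_n^2+q_nu_n^2$, and let $a\ge4$. From \eqref{system} and $q_n'=2\gamma(k^2-q_n)$,
\[
(h^aE_n)'=\gamma h^a\big[ap_n^2+((a-2)q_n+2k^2)u_n^2+2p_n(B^T\bp)_n-2q_nu_n(B\bu)_n\big].
\]
The last two terms in the bracket are bounded by $\frac a2(p_n^2+|q_n|u_n^2)+\frac Ca|z|^2$. With $\tau=k^2/(2a)$, the bracket is thus at least
\[
2p_n^2+k^2u_n^2-\tfrac Ca|z|^2-Ca\,\mathbf 1_{\{q_n<-\tau\}}u_n^2,
\]
where $C$ does not depend on $a$. Integrate using \eqref{ends}, sum over $n\le M$, and fix $a$ large. Since $0\le\gamma\le C\eta$, this gives
\begin{equation}\label{I}
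I\le C\eta\int\Big(|z^\sharp|^2+\sum_{n\le M}\mathbf 1_{\{q_n<-\tau\}}u_n^2\Big).
\end{equation}
By Lemma~\ref{high}, $\|z^\sharp\|^2\le C\eta I$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,-\tau]$, to $0$ on $[-\tau/2,\infty)$, and affine in between. Then
\[
(\chi(q_n)p_nu_n)'=\chi(q_n)(p_n^2+|q_n|u_n^2)+\cO(\gamma|z|^2),
\]
and $\chi(q_n)p_nu_n\to0$ at $\pm\infty$. So the integral in \eqref{I} is at most $CI$, and $I=0$ for small $\eta$. Thus $\gamma z=0$ a.e. Each $z_n$ then solves a decoupled linear differential equation, and vanishes at some point because $\gamma\not\equiv0$. Hence $u=0$.
\end{proof}

\subsection{Modal Green functions and their control}

For $n\le M$, define
\begin{equation}\label{Gamma}
\Gamma_n(x,s)=\frac{|G_n|}{w_n(x)w_n(s)}+\frac{|\partial_xG_n|}{\hat w_n(x)w_n(s)}+\frac{|\partial_sG_n|}{w_n(x)\hat w_n(s)}+\frac{|\partial_x\partial_sG_n|}{\hat w_n(x)\hat w_n(s)}.
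\end{equation}
The derivatives are taken pointwise for $x\ne s$, and as limits from $x>s$ on the diagonal.

In this subsection $h$ is as in Theorem~\ref{th2}, and we drop the index $n\le M$ from the functions. The function $q$ is nondecreasing and not identically zero, and
\[
|q|\le C,\qquad0\le q'\le C\eta,\qquad\int|\dd q'|\le C\eta.
\]

\begin{lem}\label{lemw}
The function $\ell$ is $1$-Lipschitz, and $c/\kappa\le\ell\le|q|^{-1/2}$. On $[x-\ell(x),x+\ell(x)]$ we have $\kappa\simeq\kappa(x)$, and $|q|=\ell(x)^{-2}$ at some point of this interval.
\end{lem}
\begin{proof}
The Lipschitz property, the upper bound and the last claim follow from the definition. Since $\eta\le\kappa^3$, we have $|q(t)|\le C\kappa(x)^2$ for $|t-x|\le1/\kappa(x)$, which gives the lower bound. For $|t-x|\le\ell(x)$, we deduce $|q(t)|\le\ell(x)^{-2}\le C\kappa(x)^2$, so $\kappa(t)\le C\kappa(x)$.

For the reverse inequality, let $C_1$ be large. If $|q(x)|\le C_1\eta^{2/3}$, then $\kappa(t)\ge\eta^{1/3}\ge c\kappa(x)$. Otherwise $|q(t)-q(x)|\le C\eta|q(x)|^{-1/2}\le|q(x)|/2$.
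\end{proof}

\begin{lem}\label{green}
We have $W_n\neq0$ and $\Gamma_n\le C$ on $\R^2$.
\end{lem}
\begin{proof}
For a solution of $\psi''+q\psi=0$, let $E=|\psi'|^2+q|\psi|^2$, which is nondecreasing. Let $N[\psi]=(|\psi'|^2+|q||\psi|^2)/\kappa$ and $N_\pm=N[\psi_\pm]$. We first prove
\begin{equation}\label{NN}
N_-(x)N_+(s)\le C|W|^2\qquad\text{for }x\le s.
\end{equation}

\emph{Step 1: on $\{q\ge0\}$, every solution satisfies $N(x)\le CN(s)$ for $x\le s$.} On $\{0\le q\le C_1\eta^{2/3}\}$ this holds because $N\simeq\eta^{-1/3}E$. On $\{q\ge C_1\eta^{2/3}\}$, put $\mathcal E=E/\sqrt q\simeq N$ and $\alpha=q'/(2q^{3/2})$. Then
\[
\mathcal E'=-\alpha\,(\re\psi'\overline\psi)',\qquad|\psi'\psi|\le\mathcal E/2.
\]
The supremum and the total variation of $\alpha$ on this set are $\cO(C_1^{-3/2})$. For $C_1$ large, an integration by parts shows that the oscillation of $\mathcal E$ there is at most $\frac12\sup\mathcal E$.

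\emph{Step 2: the evanescent region.} Let $I=\{q\le0\}$ if $q(-\infty)<0$, and $I=\emptyset$ otherwise. On $I$, the function $\psi_-$ is positive, increasing and convex, and $\kappa$ is nonincreasing. Since $E[\psi_-]\ge0$, we have $\psi_-'^2\le\kappa N_-\le2\psi_-'^2$ on $I$. With Step~1, this gives $N_-(x)\le CN_-(s)$ for all $x\le s$. It remains to prove \eqref{NN} for $x=s$.

On $I$, the quotient $\zeta=\psi_-'/\psi_-$ satisfies $\zeta'\le\kappa^2-\zeta^2$, and $\zeta\le\kappa$ near $-\infty$. Since $|\kappa'|\le C\kappa^2$, a large multiple of $\kappa$ is a barrier, so $\zeta\le C\kappa$. Now let $\varphi$ be a solution with $\varphi\ge0$ and $\varphi'\le0$ on $I$. Its Wronskian with $\psi_-$ is $W_\varphi=\psi_-'\varphi+\psi_-|\varphi'|$. Hence $\psi_-'\varphi\le W_\varphi$ and $\psi_-'|\varphi'|\le\zeta W_\varphi$, so
\begin{equation}\label{phi}
N_-N[\varphi]\le C|W_\varphi|^2\quad\text{on }I.
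\end{equation}
The same bound holds for complex multiples of $\varphi$. If $q(+\infty)\le0$, then $I=\R$ and we can take $\varphi=\psi_+$. This gives $W>0$ and \eqref{NN}.

\emph{Step 3: the case $q(+\infty)>0$.} The constant $\im(\psi_-'\overline{\psi_-})$ is nonpositive, as one sees near $-\infty$. Near $+\infty$ we therefore have
\[
|W|^2=|\psi_+|^2\,|\psi_-'-i\sqrt q\,\psi_-|^2\ge|\psi_+|^2\kappa N_-\ge\tfrac12N_-N_+>0.
\]
By Step~1, $N_-N_+\le C|W|^2$ on $\{q\ge0\}$. If $I\neq\emptyset$, then $I=(-\infty,x^\star]$ with $q(x^\star)=0$. Write $\psi_+=\mu\psi_-+\varphi$ with $\mu\in\mathbb C$ and $\varphi'(x^\star)=0$. Then \eqref{phi} applies to $\varphi$, with $W_\varphi=W$. Moreover, for $s\in I$,
\[
|\mu|^2N_-(s)^2\le C|\mu|^2N_-(x^\star)^2=CN_-(x^\star)N_+(x^\star)\le C|W|^2.
\]
This proves \eqref{NN}.

\emph{Step 4: the kernel.} By \eqref{NN}, $|D_xD_sG|\le C\hat w(x)\hat w(s)$, where each $D$ is either the derivative or the multiplication by $|q|^{1/2}$. Suppose that a function $v$ is $\mathcal C^1$ away from a point $s$, has a jump of size $j\ge0$ at $s$, and satisfies $|v'|+|q|^{1/2}|v|\le A\hat w$. Integrate $v'$ from the point where $|q|=\ell(x)^{-2}$, given by Lemma~\ref{lemw}. Since $w(x)\hat w(s)\simeq\kappa(x)\ell(x)\ge c$ when $|x-s|\le\ell(x)$, we get
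\[
|v(x)|\le CAw(x)+j\,\mathbf 1_{\{|x-s|\le\ell(x)\}}\le C(A+j\hat w(s))\,w(x).
\]
Apply this to $\partial_sG(\cdot,s)$, with $j=1$, and to $|q(s)|^{1/2}G(\cdot,s)$, with $j=0$. We obtain $|\partial_sG|+|q(s)|^{1/2}|G|\le Cw(x)\hat w(s)$. Applying it once more to $G(x,\cdot)$ gives $|G|\le Cw(x)w(s)$. The bound on $\partial_xG$ follows by symmetry.
\end{proof}

\subsection{Decoupling of the modes}\label{decoupling}

In this subsection $h$ satisfies Assumption~\ref{a2} and need not be monotone. We allow any continuous weights $w_n$, $\hat w_n$, with $w=\max_{n\le M}w_n$, and any functions $\beta_{nm}$ of bounded variation ($n,m\le M$), such that
\begin{equation}\label{adm}
\begin{gathered}
\eta^{1/6}\le\hat w_n\le Cw_n,\qquad c\le w(x)\le C(1+|x-s|)^2w(s),\\
|\beta_{nm}|\le|\gamma|,\qquad w_m\le C\eta^{-1/3}\ \text{ wherever }\beta_{nm}\ne0.
\end{gathered}
\end{equation}
The coupling left after the change of unknown is measured by
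\begin{multline}\label{sigma0}
\dd\sigma_0=w^2\gamma^2\dd x+\sum_{n,m}w_nw_m|\dd\beta_{nm}|\\
+\Big(\sum_{n\ne m}w_nw_m|\gamma-\beta_{nm}|+\sum_nw_n\hat w_n|\gamma-\beta_{nn}|\Big)\dd x.
\end{multline}
Let $\theta\ge\max(\eta,\sigma_0(\R))$ and $x_0,x_1\in\R$. Suppose that no $W_n$ vanishes, define $\Gamma_n$ by \eqref{Gamma}, and set
\[
\dd\sigma=\frac{\dd\sigma_0}\theta+\big(e^{-|x-x_0|}+e^{-|x-x_1|}\big)\dd x,\quad\Gamma=\sum_{n\le M}\Gamma_n,\quad\Lambda=1+\|\Gamma\|_{L^2(\sigma\otimes\sigma)}.
\]
The measure $\sigma$ has mass at most $5$.

\begin{prop}\label{dec}
If $\eta\le\eta_0$ and $\Lambda\theta\le c$, then \eqref{H} has a unique solution. For sources supported in $|x-x_0|\le1$, and with $\mathcal S=w(x_0)\|\bg\|$,
\[
\|u\|_{H^1(\Omega(x_1))}\le C\Lambda\,w(x_1)\mathcal S,\qquad\|u-u^\ad\|_{H^1(\Omega(x_1))}\le C\Lambda^2\theta\,w(x_1)\mathcal S.
\]
\end{prop}
\begin{proof}
Let $u$ be a solution with such sources.

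\emph{Step 1: change of unknown.} Write \eqref{system} as $z_n'=J_nz_n+\gamma\sum_mA_{nm}z_m-(0,g_n)$, with
\[
J_n=\begin{pmatrix}0&1\\-q_n&0\end{pmatrix},\qquad A_{nm}=\begin{pmatrix}-B_{nm}&0\\0&B_{mn}\end{pmatrix}.
\]
For $n,m\le M$ we solve $J_nS_{nm}-S_{nm}J_m=A_{nm}$. If $n\ne m$, then $|q_n-q_m|\ge c$, so $J_n$ and $J_m$ have separated spectra. There is then a unique solution, which is a smooth function of $(h,k)$. If $n=m$, we take $S_{nn}(u,p)=(0,-B_{nn}u)$.

Let $\tilde z_n=z_n+\sum_{m\le M}\beta_{nm}S_{nm}z_m$. Differentiating, we find
\[
\dd\tilde z_n=\big(J_n\tilde z_n-(0,g_n)\big)\dd x+\dd F_n,
\]
where
\begin{equation}\label{F}
\begin{gathered}
\dd F_n=\sum_{m\le M}\big[(\gamma-\beta_{nm})A_{nm}z_m\,\dd x+S_{nm}z_m\,\dd\beta_{nm}\big]+r_n\,\dd x,\\
|r_n|\le C\big(\gamma^2|z^\flat|+|\gamma||z^\sharp|+\eta|\bg|\big).
\end{gathered}
\end{equation}
Since $\tilde z_n=z_n$ near $\pm\infty$, it is outgoing, and
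\begin{equation}\label{rep}
\tilde z_n(x)-z_n^\ad(x)=\int_\R\begin{pmatrix}\partial_sG_n&-G_n\\\partial_x\partial_sG_n&-\partial_xG_n\end{pmatrix}(x,s)\,\dd F_n(s).
\end{equation}

\emph{Step 2: weighted bounds.} Let $Z=\sum_{n\le M}(|u_n|/w_n+|p_n|/\hat w_n)$. Let $Z^\ad$ and $D$ be the same expression for $z^{\ad,\flat}$ and for $\tilde z-z^{\ad,\flat}$. Then $Z$ is bounded and $|z^\flat|\le CwZ$. By \eqref{adm}, the same expression for $\tilde z-z^\flat$ is at most $C\eta^{1/2}Z$. Hence $Z\le2(Z^\ad+D)$.

In \eqref{rep}, the two components of $\dd F_n$ carry the weights $\hat w_n$ and $w_n$ respectively. The matrix $A_{nn}$ is diagonal, so it only produces the factor $w_n\hat w_n$. Thus
\begin{equation}\label{D}
D(x)\le C\int\Gamma(x,s)\big[Z\,\dd\sigma_0+w\,(|\gamma||z^\sharp|+\eta|\bg|)\,\dd s\big].
\end{equation}
Write $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$, and $\Gamma_x=\|\Gamma(x,\cdot)\|_\sigma$. The Cauchy--Schwarz inequality gives
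\[
\int\Gamma Z\,\dd\sigma_0\le\theta\Gamma_x\|Z\|_\sigma,\qquad Z^\ad(x)\le\int\Gamma w\sum_{n\le M}|g_n|\le C\Gamma_x\mathcal S,\qquad\int\Gamma w|\bg|\le C\Gamma_x\mathcal S.
\]
Lemma~\ref{high} with $\phi=|s-x_0|$, together with \eqref{adm}, gives
\[
\int\Gamma w|\gamma||z^{\ad,\sharp}|\le C\eta\,\|\Gamma(x,\cdot)we^{-\phi}\|\,\|e^\phi z^{\ad,\sharp}\|\le C\eta\Gamma_x\mathcal S.
\]
Lemma~\ref{high} with $\phi=0$, together with $w^2\gamma^2\dd s\le\theta\,\dd\sigma$, gives
\[
\int\Gamma w|\gamma||z^\sharp-z^{\ad,\sharp}|\le C\theta^{1/2}\Gamma_x\big(\theta^{1/2}\|Z\|_\sigma+\eta\|\bg\|\big).
\]
Altogether,
\begin{equation}\label{ZD}
D(x)\le C\theta\Gamma_x(\|Z\|_\sigma+\mathcal S),\qquad Z(x)\le C\Gamma_x\mathcal S+2D(x).
\end{equation}
Take $L^2(\sigma)$ norms. If $\Lambda\theta$ is small, we obtain $\|Z\|_\sigma\le C\Lambda\mathcal S$ and $\|D\|_\sigma\le C\Lambda^2\theta\mathcal S$.

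\emph{Step 3: conclusion.} For $\bg=0$ we get $z^\flat=0$, and then $z^\sharp=0$ by Lemma~\ref{high}. So \eqref{H} is well posed by Lemma~\ref{fred}. In general, $|z^\flat-z^{\ad,\flat}|\le Cw(D+\eta Z)$, and $\dd\sigma\ge c\,\dd x$ on $|x-x_1|<1$. Lemma~\ref{high} with $\phi=-|x-x_1|$ gives
\[
\|e^\phi(z^\sharp-z^{\ad,\sharp})\|\le C\eta\big(w(x_1)\|Z\|_\sigma+\|\bg\|\big),\qquad\|e^\phi z^{\ad,\sharp}\|\le C\|\bg\|.
\]
Finally, the coefficients of $\partial_xu^\ad$ are $\bv'+\gamma B\bv=\bv'+\cO(\eta|z^\ad|)$. Both estimates follow.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

We apply Proposition~\ref{dec} with the weights \eqref{weights}. They satisfy the first line of \eqref{adm}, because $\ell_n\ge c$ is $1$-Lipschitz and $\kappa_n^2\ge\eta^{2/3}$ is $C\eta$-Lipschitz. Lemma~\ref{green} gives $\Lambda\le C$ for all $x_0$, $x_1$. After cutting the sources into pieces supported in $|x-j|\le1/2$, it only remains to choose the $\beta_{nm}$ and to bound $\sigma_0(\R)$.

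\begin{proof}[Proof of \eqref{main}]
Take
\[
\beta_{nm}=\gamma\,\mathbf 1_{\{|q_n|\ge\eta,\ |q_m|\ge\eta\}}\quad(n\ne m),\qquad\beta_{nn}=\gamma\,\mathbf 1_{\{|q_n|\ge\eta^{2/3}\}}.
\]
As $h$ is monotone, each of these sets consists of at most three intervals. So $\int|\dd\beta_{nm}|\le C\eta$. By Lemma~\ref{lemw},
\begin{equation}\label{wbound}
w_n\le C\big(|q_n|^{-1/4}+\eta^{1/6}|q_n|^{-1/2}\big).
\end{equation}
This gives the second line of \eqref{adm}. At each point, all the $|q_n|$ but at most one are larger than $c$. Hence $w_nw_m\le C\eta^{-1/3}$ on $\supp\beta_{nm}$, and the terms $|\dd\beta_{nm}|$ in \eqref{sigma0} contribute $\cO(\eta^{2/3})$.

Since $q_0=k^2$, only modes $n\ge1$ have small $|q_n|$, and for them $0\le\gamma\,\dd x\le C\,\dd q_n$. The terms $|\gamma-\beta_{nm}|$ therefore contribute at most
\[
C\eta^{1/6}\int_{|q|<\eta}\frac{\dd q}{|q|^{1/2}}+C\eta^{1/3}\int_{|q|<\eta^{2/3}}\frac{\dd q}{|q|^{1/2}}\le C\eta^{2/3}.
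\]

It remains to bound $\int w_n^2\gamma^2$. Outside $I_n=\{|q_n|<\eta^{2/3}\}$, \eqref{tv} and \eqref{wbound} give $\cO(\eta^{2/3})$. On $I_n$ we have $w_n^2\le C\eta^{1/3}\ell_n^2$. By the definition of $\ell_n$, $\int_{|x-t|\le\ell_n(t)}\gamma\,\dd x\le C\ell_n(t)^{-2}$ for every $t$. Comparing $\gamma(x)$ with its average, we deduce
\[
\gamma(x)\le C\ell_n(x)^{-3}+\int_{|t-x|\le\ell_n(x)/2}|\dd\gamma(t)|.
\]
In the last integral, $|t-x|\le\ell_n(x)/2\le\ell_n(t)$. By Fubini's theorem,
\[
\int_{I_n}\gamma^2\ell_n^2\le C\int_{I_n}\gamma+4\int\ell_n(t)^2\int_{|x-t|\le\ell_n(t)}\gamma(x)\,\dd x\,|\dd\gamma(t)|\le C\eta^{2/3}.
\]
We can thus take $\theta=C\eta^{2/3}$. The optimality of this exponent is Proposition~\ref{opt}.
\end{proof}

\begin{proof}[Proof of \eqref{simple}]
Under Assumption~\ref{a3}, a mode $n\le M$ without resonant point has $|q_n|\simeq1$. If $x^\star$ is a resonant point, then $h'\ge\delta\eta/2$ for $|x-x^\star|\le\delta/(2\eta)$. By monotonicity,
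\begin{equation}\label{qsimple}
|q_n(x)|\simeq\min(1,\eta|x-x^\star|).
\end{equation}
Hence $\ell_n\simeq1/\kappa_n$ and $w_n\simeq\kappa_n^{-1/2}\le\eta^{-1/6}$. We take $\beta_{nm}=\gamma$ and obtain
\[
\sigma_0(\R)\le C\eta^2\sum_{n\le M}\int_{-R/\eta}^{R/\eta}\frac{\dd x}{|q_n|^{1/2}}\le C\eta.\qedhere
\]
\end{proof}

\section{Extension to general slowly varying waveguides}

In a dilated waveguide, a mode can be confined between two resonant points. Then $W_n$ vanishes at some frequencies, and $u^\ad$ is not defined there. Some frequencies must therefore be excluded. The next theorem shows that a small set suffices, whatever the shape of the waveguide.

\begin{theorem}\label{th3}
Let $h$ satisfy Assumption~\ref{a2}, and let $x_0,x_1\in\R$. For every $\eps\in[C\eta,1]$ there is a set $\mathcal K\subset[1/K,K]$ of measure at most $\eps$ with the following property. If $k\in[1/K,K]\setminus\mathcal K$, then \eqref{H} and \eqref{Hn} have unique solutions, and for all sources supported in $|x-x_0|\le1$,
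\[
\|u-u^\ad\|_{H^1(\Omega(x_1))}\le\frac{C\eta}{\eps^2}\big(\|f\|_{L^2(\Omega)}+\|b\|_{L^2(\partial\Omega)}\big).
\]
The constant $C$ does not depend on $x_0$, $x_1$ or the length of $\supp h'$.
\end{theorem}

We use the following result \cite[Lemma~3.1]{AENSS}. If $H$ is self-adjoint on a separable Hilbert space and $T$ is a Hilbert--Schmidt operator, then $T(H-E-i0)^{-1}T^*$ exists in Hilbert--Schmidt norm for almost every $E\in\R$. Moreover, with a universal constant $C$,
\begin{equation}\label{weakL1}
\big|\{E\in\R\ |\ \|T(H-E-i0)^{-1}T^*\|_{\rm HS}>t\}\big|\le C\|T\|_{\rm HS}^2/t.
\end{equation}

\begin{proof}
We use Section~\ref{decoupling} with $w_n=\hat w_n=1$ and $\beta_{nm}=\gamma$. By \eqref{tv} we can take $\theta=C\eta$, and the measure $\sigma$ does not depend on $k$.

For $n\le M$, let $H=-\partial_x^2+n^2\pi^2/h^2$ on $L^2(\R)$, and $\mathcal R(\zeta)=(H-\zeta)^{-1}$. Let $\mathbf G(\zeta)$ be the matrix of the pointwise derivatives $\partial_x^i\partial_s^j$, $i,j\in\{0,1\}$, of the kernel of $\mathcal R(\zeta)$. At $\zeta=-1$ the two decaying solutions satisfy $1\le\mp\psi_\pm'/\psi_\pm\le C$, so $|\mathbf G(-1)(x,s)|\le Ce^{-|x-s|}$. It follows that the operator
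\[
T:L^2(\R)\to L^2(\sigma;\mathbb C^2),\qquad T\psi=\big(\mathcal R(-1)\psi,(\mathcal R(-1)\psi)'\big),
\]
satisfies $\|T\|_{\rm HS}\le C$. Applying the resolvent identity twice, we get the equality of kernels
\[
\mathbf G(\zeta)=\mathbf G(-1)+(\zeta+1)TT^*+(\zeta+1)^2T\mathcal R(\zeta)T^*.
\]
The Wronskian $W_n$ is analytic in $k$ away from the cut-off frequencies of the two ends, and does not vanish for non-real $k^2$. It thus has at most countably many real zeros. At the other frequencies, $\mathbf G(k^2+i0)$ is the matrix of the derivatives of $G_n$. Now \eqref{weakL1} gives
\[
|\{k\in[1/K,K]\ |\ \Lambda>t\}|\le C/t.
\]
So $\Lambda\le C/\eps$ outside a set of measure at most $\eps$. If $\eps/\eta$ is large enough, then $\Lambda\theta\le c$ outside this set, and Proposition~\ref{dec} concludes.
\end{proof}

\section{Illustrations}

\subsection{Optimality of the exponent $2/3$}

The example is a ripple that reflects a mode close to its cut-off.

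\begin{prop}\label{opt}
Let $k=\pi$ and $R=4$. For every small $\eta$, there are a nondecreasing width $h$ with values in $[1,2]$, satisfying Assumption~\ref{a1}, and a source $f\neq0$ such that $\|u-u^\ad\|_w\ge c\eta^{2/3}\|f,0\|_w^*$.
\end{prop}
\begin{proof}
Let $\eps=\eta^{1/3}$ and $j=\lfloor\eps^{-2}\rfloor$, and let $a>0$ be a small constant. Define $h_0$ by $\pi^2(1-h_0^{-2})=\eps^2$. For $0\le\vartheta\le j\pi$, set
\[
\log\frac h{h_0}=a\eps^4\int_0^\vartheta\sin^2t\,\dd t,\qquad x=\int_0^\vartheta\frac{\dd\vartheta}{k_1},\qquad k_1=\pi\sqrt{1-h^{-2}}.
\]
Extend $h$ by constants, and $\vartheta$ by $\vartheta=\int_0^xk_1$. Then $\eps^2\le q_1\le(1+Ca)\eps^2$, and $\gamma=a\eps^4k_1\sin^2\vartheta$ on its support, which lies in $[0,\pi/\eta]$. So $|h'|\le Ca\eta^{5/3}$ and $|h''|\le Ca\eta^2$, and Assumption~\ref{a1} holds. Also $w\simeq w_1\simeq\eta^{-1/6}$, and $w_n\simeq1$ for $n\ne1$.

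Take $x_0=x_1=5/\eta$, $f=\mathbf 1_{\{|x-x_0|<1\}}\varphi_1$ and $b=0$. We follow the proof of Proposition~\ref{dec} with $\beta_{nm}=\gamma$ and $\theta=C\eta^{2/3}$. By Lemma~\ref{green} and \eqref{ZD}, $Z\le C\mathcal S$ and $D\le C\theta\mathcal S$ everywhere, with $\mathcal S\simeq\eta^{-1/6}$. In particular $|u_1-v_1|\le C\theta w\mathcal S$.

In $\dd F_1$ we isolate the term $S_{11}z_1\,\dd\gamma=(0,u_1)\,\dd\gamma$. The terms with $m\ne1$ have weighted mass $\cO(\eta^{5/6}\mathcal S)$. So has $r_1\,\dd x$, because $\|w\gamma\|\le C\eta$ and $\|z^\sharp\|\le C\mathcal S$. For $|x-x_0|<1$, \eqref{rep} then gives
\begin{align*}
u_1(x)-v_1(x)&=-\int G_1(x,s)v_1(s)\,\dd\gamma(s)+\cO(\eta^{5/6}\eta^{-1/3})\\
&=-\frac{\psi_+(x)\int\psi_+g_1}{W_1^2}\int\psi_-^2\,\dd\gamma+\cO(\eta^{5/6}\eta^{-1/3}).
\end{align*}
Here we normalize $\psi_\pm=k_1^{-1/2}e^{\pm i\vartheta}$ near $\pm\infty$. Write
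\[
\psi_-=k_1^{-1/2}(\alpha_+e^{i\vartheta}+\alpha_-e^{-i\vartheta}),\qquad\psi_-'=ik_1^{1/2}(\alpha_+e^{i\vartheta}-\alpha_-e^{-i\vartheta}).
\]
Then $\alpha_\pm'=\frac{q_1'}{4q_1}e^{\mp2i\vartheta}\alpha_\mp$, and $\int q_1'/q_1\le Ca$. Hence $\alpha_-=1+\cO(a)$ and $\alpha_+=\cO(a)$. It follows that $|W_1|\simeq1$ and $\psi_-\psi_-'=-ie^{-2i\vartheta}+\cO(a)$, so
\[
\int\psi_-^2\,\dd\gamma=2ia\eps^4\int_0^{j\pi}\sin^2\vartheta\,\big(e^{-2i\vartheta}+\cO(a)\big)\dd\vartheta=-\frac{i\pi}2aj\eps^4(1+\cO(a)).
\]
For $a$ small and fixed, this has size $\eta^{2/3}$. Since $|\psi_+(x)\int\psi_+g_1|\simeq\eta^{-1/3}$, we get $|u_1-v_1|\ge c\eta^{2/3}\eta^{-1/3}$ for $|x-x_0|<1$. This is the claim, because $w(x_0)\|f,0\|_w^*\simeq\eta^{-1/3}$.
\end{proof}

\subsection{Comparison with the estimate of \cite{BNSV}}\label{corrections}

We refer to Theorem~1 of the arXiv text of \cite{BNSV}. It asserts an unweighted error $C\eta$ in $|x|<r$, with $C$ independent of $x^\star$ and of $h'(x^\star)>0$. In our notation, and for interior sources, its approximation is $u^\app$ with $G_n^\app(x,s)$ multiplied by $\sqrt{h(x)/h(s)}$. In both examples below, $n=1$ is the only resonant mode, $x^\star=0$, $f=\mathbf 1_{\{|x|<1\}}\varphi_1$ and $b=0$.

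\emph{The factor $\sqrt{h(x)/h(s)}$ must be removed.} Let $h(x)=H(\eta x)$, with $H$ smooth and fixed, satisfying Assumption~\ref{a3}. For $|x|,|s|\le r$ and $\eta\to0$, we have
\[
G_1^\app(x,s)\sim c_1\eta^{-1/3},\qquad\sqrt{h(x)/h(s)}-1=c_2\eta(x-s)+\cO(\eta^2),
\]
with $c_1c_2\ne0$. For large $r$ and small $\eta$, the two approximations thus differ by at least $cr\eta^{2/3}$ in $L^2(\Omega(r-1))$. By Corollary~\ref{cor}, $\|u-u^\app\|_{H^1(\Omega(r-1))}\le C\eta^{2/3}$, with $C$ independent of $r$. For a large fixed $r$, the error of the approximation in \cite{BNSV} is therefore at least of order $\eta^{2/3}$.

\emph{The Airy formula needs a lower bound on $h'(x^\star)$.} Fix $\eta$, $k$, $R$ and the widths of the two ends. Let $h$ be affine on $(-1,1)$, with a slope $\eps\to0$. Then $G_1^\app\sim c_3\eps^{-1/3}$ on $(-1,1)^2$, with $c_3\neq0$, so both explicit approximations blow up. But $\ell_1$ stays $\cO(1/\eta)$ on $[-2,2]$, and by \eqref{main} the field $u$ stays bounded in $H^1(\Omega(0))$.

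\section{Conclusion}

In slowly varying monotone or compressed waveguides, the Helmholtz problem is well posed at every frequency. For monotone widths, the modes decouple at the optimal uniform rate $\eta^{2/3}$, and at the rate $\eta$ for simple resonances. For general widths, the rate $\eta$ holds at most frequencies.

Some questions remain open. Our error estimates are restricted to a compact range of frequencies. For compressed waveguides they exclude a small set of frequencies, although uniqueness holds at all of them. Finally, we do not know whether a steep monotone Neumann waveguide can support a trapped mode.

\appendix
\section{Proof of Corollary \ref{cor}}

By \eqref{simple}, it suffices to compare $u^\app$ with $u^\ad$. For a mode without resonant point, we put $\rho=|q_n|^{-1/4}$. In all cases, let $\mu=\rho'/\rho$.

\emph{High modes.} For $n>M$, the function $v_n^\app=\int G_n^\app(\cdot,s)g_n(s)\,\dd s$ solves
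\[
v''+q_nv=-g_n+(\mu'+\mu^2)v,
\]
and $|\mu'+\mu^2|\le C\eta^2$ uniformly in $n$. Since $|G_n^\app|\le Cn^{-1}e^{-cn|x-s|}$, Young's inequality gives $\|v_n^\app\|\le Cn^{-2}\|g_n\|$. By the first estimate of Lemma~\ref{high}, the high modes of $u^\app-u^\ad$ are $\cO(\eta^2\|\bg\|)$ in $H^1(\Omega)$.

\emph{Bounds on $\mu$ for a resonant mode.} Let $t=x-x^\star$ and $\tau=\eta t$, and write $q_n=Q(\tau)=\tau Q_1(\tau)$. For $|\tau|\le3R$, \eqref{qsimple} gives $Q_1\simeq1$. The formulas $Q_1(\tau)=\int_0^1Q'(r\tau)\,\dd r$ and $\tau Q_1''=Q''-2Q_1'$ show that $Q_1'$ and $\tau Q_1''$ are bounded. If $|h'''|\le R\eta^3$, then $Q_1''$ is bounded. The same properties hold for
\[
Q_2(\tau)=\frac32\int_0^1\sqrt{r\,Q_1(r\tau)}\,\dd r,\qquad\text{and}\qquad\rho=\eta^{-1/6}Q_2^{1/6}Q_1^{-1/4}.
\]
For $|\tau|\ge2R$, the function $q_n$ is constant. There $\rho\simeq|t|^{1/6}$, $|\mu|\simeq1/|t|$ and $\mu'=-6\mu^2$. Altogether,
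\begin{equation}\label{mu}
|\mu|\le\frac{C\eta}{1+\eta|t|},\qquad|\mu'|\le\frac{C\eta}{|t|(1+\eta|t|)},\qquad\rho^{-4}(1+|\xi|)\simeq\kappa_n^2.
\end{equation}
If $|h'''|\le R\eta^3$, we also have $|\mu'|\le C\eta^2(1+\eta|t|)^{-2}$.

\emph{Low modes.} Fix $n\le M$ and $s$. Let $v=G_n^\app(\cdot,s)$ and $P=v'-\mu v$. In the resonant case, we have $\xi'=-\rho^{-2}$, $\xi\xi'^2=-q_n$ and $\Ai\Bi'-\Ai'\Bi=1/\pi$. In both cases, a direct computation gives
\[
v'=P+\mu v,\qquad P'=-q_nv-\mu P-\delta_s.
\]
We use the classical bounds \cite[Chapter~11]{Ol}
\[
|\Ai^{(i)}(\xi)|\,e^{\frac23\xi_+^{3/2}}+|\Bi^{(i)}(\xi)|\,e^{-\frac23\xi_+^{3/2}}\le C(1+|\xi|)^{i/2-1/4},\qquad i=0,1.
\]
With \eqref{mu}, they give $|v|\le Cw_n(x)w_n(s)$ and $|P|\le C\hat w_n(x)w_n(s)$. Without resonant point, these two bounds are immediate.

Let $\beta$ have bounded variation, with $|\beta|\le|\mu|$. The pair $\tilde z=(v,P+\beta v)$ solves $\dd\tilde z=J_n\tilde z\,\dd x-(0,\delta_s)+\dd F$, where
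\[
\dd F=\big((\mu-\beta)v,\ (\beta-\mu)P+\beta\mu v\big)\dd x+(0,v)\,\dd\beta.
\]
It is bounded, and it satisfies the outgoing condition in the limit $x\to\pm\infty$. Since $F$ is a finite measure and $W_n\ne0$, the difference $\tilde z-(G_n,\partial_xG_n)(\cdot,s)$ is given by the integral in \eqref{rep}. Now $w_n\hat w_n\simeq1$, so Lemma~\ref{green} gives
\begin{gather*}
|G_n^\app-G_n|+|\partial_xG_n^\app-\partial_xG_n|\le C(\eta+\theta_n)\,w_n(x)w_n(s),\\
\theta_n=\int|\mu-\beta|\,\dd x+\int\kappa_n^{-1}\big(\mu^2\dd x+|\dd\beta|\big).
\end{gather*}
If the mode has no resonant point, or if $|h'''|\le R\eta^3$, the choice $\beta=\mu$ gives $\theta_n\le C\eta$. Otherwise we take $\beta=\mu\mathbf 1_{\{|t|\ge\eta^{-1/3}\}}$. Then \eqref{qsimple} and \eqref{mu} give
\[
\theta_n\le C\eta^{2/3}+C\int_{\eta^{-1/3}}^\infty\frac{\eta\,\dd t}{t\sqrt{\eta t}}\le C\eta^{2/3}.
\]
Integrating against $g_n$ and summing over $n\le M$ completes the proof. \qed

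\end{document}
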